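# Biharmonic maps of finite energy into non-positively curved manifolds are harmonic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakauchi, Urakawa and Gudmundsson proved that a biharmonic map of finite bienergy, from a complete manifold into a manifold of non-positive curvature, is harmonic if its energy is finite or the domain has infinite volume. We prove this with two integrations by parts and one application of the Cauchy–Schwarz inequality. Neither Gaffney's theorem nor Yau's Liouville theorem is needed. The same argument shows that finite energy alone suffices, with no assumption on the bienergy.

## 1. Introduction

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, $(N,h)$ has non-positive sectional curvature, and $\varphi:M\to N$ is smooth. We write $\nabla$ for all induced connections and $\tau=\operatorname{tr}\nabla d\varphi$ for the tension field. The energy and bienergy are
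$$E(\varphi)=\frac12\int_M|d\varphi|^2,\qquad E_2(\varphi)=\frac12\int_M|\tau|^2 .$$
The map is *harmonic* if $\tau=0$. It is *biharmonic* if
$$\nabla^*\nabla\tau=\mathcal R(\tau),\qquad\text{where}\quad \mathcal R(\tau)=\sum_i R^N\big(\tau,d\varphi(e_i)\big)d\varphi(e_i).$$
Here $\{e_i\}$ is a local orthonormal frame and $R^N(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature hypothesis gives $\langle\mathcal R(\tau),\tau\rangle\le0$.

**Theorem 1.** *Let $\varphi:M\to N$ be biharmonic.*

*(a) If $E(\varphi)<\infty$, then $\varphi$ is harmonic.*

*(b) If $E_2(\varphi)<\infty$ and $\operatorname{Vol}(M)=\infty$, then $\varphi$ is harmonic.*

The main theorem of Nakauchi, Urakawa and Gudmundsson [NUG, Theorem 2.1] is this statement with the additional hypothesis $E_2(\varphi)<\infty$ in (a).

### Previous results

Jiang [J] treated compact $M$. Baird, Fardoun and Ouakkas [BFO] treated maps of finite bienergy on complete non-compact manifolds of non-negative Ricci curvature. Luo [L] points out that (b) is implicit in their proof.

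After [NUG], Maeta [M] replaced finite bienergy by an $L^p$ condition on $\tau$. Luo [L] proved that $\varphi$ is harmonic if $|\tau|\in L^p$ for some $1<p<\infty$ and either $\operatorname{Vol}(M)=\infty$ or $|d\varphi|\in L^q$ for some $1\le q\le\infty$. Branding and Luo [BL] allow some positive curvature in the target, assuming a Sobolev inequality on $M$ and a smallness condition on $d\varphi$.

The simplest proofs of the theorem of [NUG] that I know are the one in [NUG, §3] and the one in [L, §3]. Like the arguments in [M] and [BL], they follow Jiang's two stages.

1. **Show that $\tau$ is parallel, using its integrability.** In [NUG] this is done by a cutoff estimate with Young's inequality and absorption. In [L] one regularizes $|\tau|$, shows that it is subharmonic, and applies Yau's $L^p$ Liouville theorem [Y].
2. **Show that the parallel field $\tau$ vanishes.** This is immediate if the volume is infinite. For (a), one checks that the 1-form $\langle d\varphi,\tau\rangle$ and its divergence are integrable, and applies Gaffney's Stokes theorem for complete manifolds [G].

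### What is new

Our proof of (a) uses neither stage. We estimate the derivative of the compactly supported field $\eta^2\tau$, where $\eta$ is a cutoff, and use that field directly in the first variation formula for the energy. This gives the local estimate
$$\int_{B_r}|\tau|^2\le\frac4{r^2}\int_{B_{2r}}|d\varphi|^2$$
on concentric geodesic balls, with no integrability hypothesis. Part (a) follows at once.

To my knowledge, this proof, the estimate in this generality, and the removal of the bienergy hypothesis for maps are new. For real-valued biharmonic functions on manifolds with a pole and non-negative Ricci curvature, Bravo and Cortissoz [BC] obtained an estimate of this form using Bochner's formula, Laplacian comparison and a hole-filling iteration.

The whole proof is in Section 2, and Section 3 compares it with the earlier ones. Section 4, which is not needed for Theorem 1, shows how fast the energy may be allowed to grow.

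## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the $L^2$ norm on $M$. For a compactly supported section $V$ of $\varphi^{-1}TN$, integrating the definition of $\tau$ and the biharmonic equation by parts gives
$$\int_M\langle\tau,V\rangle=-\int_M\langle d\varphi,\nabla V\rangle, \tag{1}$$
$$\int_M\langle\nabla\tau,\nabla V\rangle=\int_M\langle\mathcal R(\tau),V\rangle. \tag{2}$$
These hold for smooth $V$, and hence for Lipschitz $V$ by mollification.

Fix $o\in M$ and let $B_r$ be the open ball of radius $r$ about $o$. Put
$$\eta=\min\big\{1,\ \max\{0,\ 2-\operatorname{dist}(o,\cdot)/r\}\big\}.$$
Then $\eta=1$ on $B_r$, $\eta=0$ outside $B_{2r}$, and $|d\eta|\le1/r$ almost everywhere. The support of $\eta$ is compact because $M$ is complete.

For any Lipschitz function $f$ we have, almost everywhere,
$$|\nabla(f\tau)|^2=\langle\nabla\tau,\nabla(f^2\tau)\rangle+|df|^2|\tau|^2, \tag{3}$$
since both sides equal $f^2|\nabla\tau|^2+2f\langle\nabla\tau,df\otimes\tau\rangle+|df|^2|\tau|^2$. Take $f=\eta^2$ and integrate. By (2), the first term on the right contributes $\int_M f^2\langle\mathcal R(\tau),\tau\rangle\le0$. Hence
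$$\|\nabla(\eta^2\tau)\|\le2\,\big\||d\eta|\,\eta\tau\big\|\le\frac2r\,\|\eta\tau\|. \tag{4}$$

**Proof of (a).** By (1) with $V=\eta^2\tau$, the Cauchy–Schwarz inequality and (4),
$$\|\eta\tau\|^2=-\int_M\langle d\varphi,\nabla(\eta^2\tau)\rangle\le\|d\varphi\|_{L^2(B_{2r})}\,\|\nabla(\eta^2\tau)\|\le\frac2r\,\|d\varphi\|_{L^2(B_{2r})}\,\|\eta\tau\|. \tag{5}$$
The number $\|\eta\tau\|$ is finite because $\eta$ has compact support. Therefore
$$\|\tau\|_{L^2(B_r)}\le\|\eta\tau\|\le\frac2r\,\|d\varphi\|_{L^2(B_{2r})}.$$
If $E(\varphi)<\infty$, letting $r\to\infty$ gives $\tau=0$.

**Proof of (b).** Since $\eta=1$ on $B_r$, (4) gives $\|\nabla\tau\|_{L^2(B_r)}\le\frac2r\|\tau\|$. Letting $r\to\infty$ gives $\nabla\tau=0$, so $|\tau|$ is constant. A square-integrable constant on a manifold of infinite volume is zero. ∎

## 3. Comparison with the earlier proofs

The ingredients are classical. Identity (3) is the localization identity familiar from the theory of Schrödinger operators; see for example [A]. Pairing $d\varphi$ with $\tau$ goes back to Jiang [J].

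The simplification comes from the quantity being estimated. The proof in [NUG] bounds $\eta\nabla\tau$, with the cutoff outside the derivative, and passes to the limit to get $\nabla\tau=0$. That limit uses finite bienergy. A second cutoff argument and a second limit, contained in Gaffney's theorem, are then needed to reach $\tau=0$.

In (4) the cutoff is inside the derivative. The left side of (4) is then exactly the factor that (1) produces, and the right side is a multiple of the norm we want to bound. That norm cancels in (5) before any limit is taken, so the bienergy need not be finite.

For part (a), the three proofs compare as follows.

| Ingredient | [NUG, §3] | [L, §3] | Section 2 |
|---|---|---|---|
| Control of $\tau$ | cutoff, Young's inequality, absorption | Bochner formula, regularization, Yau's theorem | cutoff, identity (3) |
| Intermediate result $\nabla\tau=0$ | needed | needed | not needed |
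| Gaffney's theorem and its integrability checks | needed | needed | not needed |
| Limits $r\to\infty$, counting those inside quoted theorems | two | two | one |
| Global integrability of $\tau$ | assumed | assumed | not assumed |

For part (b) the gain is smaller. The final step is the same as in [NUG], but the estimate it needs is already contained in (4). We do not reprove the full range of $L^p$ and $L^q$ variants in [L].

The introduction of [NUG] describes both finiteness assumptions as necessary, citing the function $|x|^2$ on $\mathbb R^m$. That function has infinite energy as well as infinite bienergy, so it is consistent with Theorem 1(a).

## 4. How fast the energy may grow

Put
$$D(r)=\int_{B_r}|d\varphi|^2,\qquad T(r)=\int_{B_r}|\tau|^2 .$$
The last inequality in (4) ignores the fact that $d\eta=0$ on $B_r$. Using this fact gives a sharper result. The telescoping argument below is borrowed from the $L^p$ Liouville theorems of Karp [K] and Sturm [S].

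**Theorem 2.** *Let $\varphi:M\to N$ be biharmonic, and suppose $T(r_0)>0$. Then*
$$\int_{2r_0}^\infty\frac{t\,dt}{D(t)}\le\frac{24}{T(r_0)} .$$
*In particular, a biharmonic map with $D(r)=O(r^2\log r)$ as $r\to\infty$ is harmonic.*

*Proof.* Let $r\ge r_0$. Then $D(r)>0$, since $\varphi$ is not constant on $B_{r_0}$. Put $s=\|\eta\tau\|^2$, so that $0<T(r)\le s\le T(2r)$.

On $B_r$ we have $\eta=1$ and $d\eta=0$. The first inequality in (4) therefore gives
$$\|\nabla(\eta^2\tau)\|^2\le\frac4{r^2}\big(s-T(r)\big).$$
The first inequality in (5) then gives $s^2\le4r^{-2}D(2r)\,\big(s-T(r)\big)$. Thus
$$\frac{r^2}{4D(2r)}\le\frac{s-T(r)}{s^2}\le\frac1{T(r)}-\frac1s\le\frac1{T(r)}-\frac1{T(2r)} .$$
Since $D$ is non-decreasing,
$$\int_{2r}^{4r}\frac{t\,dt}{D(t)}\le\frac{6r^2}{D(2r)}\le24\left(\frac1{T(r)}-\frac1{T(2r)}\right).$$
Summing over $r=2^kr_0$, $k\ge0$, proves the inequality. The last assertion follows because $\int_2^\infty dt/(t\log t)=\infty$. ∎

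**Example.** For no $\varepsilon>0$ can $r^2\log r$ be replaced by $r^2(\log r)^{1+\varepsilon}$. To see this, let $M=\mathbb R\times S^1$ with the metric $dt^2+w(t)^2d\theta^2$, where
$$w(t)=(2+t^2)^{-1/2}\big(\log(2+t^2)\big)^{-1-\varepsilon}.$$
This metric is complete, because the function $t$ is proper and 1-Lipschitz. It has finite volume, because $w$ is integrable. Define $\varphi=u(t):M\to\mathbb R$ by
$$u(0)=0,\qquad u'(t)=\frac1{w(t)}\int_0^tw .$$
Then $\tau=(wu')'/w=1$, so $\varphi$ is biharmonic and not harmonic.

Choose $o$ on the circle $t=0$, so that $B_r\subset\{|t|<r\}$. Since $wu'$ is bounded,
$$D(r)\le2\pi\int_{-r}^r(u')^2\,w\,dt\le C\int_0^r\frac{dt}{w(t)}=O\big(r^2(\log r)^{1+\varepsilon}\big).$$

This map has finite bienergy. It therefore also shows that finite energy cannot be replaced by finite bienergy in Theorem 1(a), and that infinite volume cannot be dropped from Theorem 1(b).
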